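\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\newcommand\Z{{\mathbb{Z}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\eps{{\varepsilon}}
\newcommand\tr{\operatorname{trace}}
\newcommand\condone{{{\bf C1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The four moment theorem for eigenvectors]{Random matrices: A short proof of the four moment theorem for eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao and Vu showed that the joint law of a small number of eigenvalues and eigenvector coefficients of a Wigner matrix is asymptotically determined by four moments of its entries. We give a short proof of their theorem, under its original hypotheses. An eigenvalue is replaced by a quantile of the smoothed counting function, and its spectral projection by the gradient of this quantile. One integration by parts then supplies the necessary bound on eigenvalue gaps.

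The proof does not use the local semicircle law, eigenvalue rigidity, or any earlier gap or universality theorem. The only estimate we quote is the classical moment inequality for quadratic forms in independent variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an $n\times n$ Hermitian matrix, with eigenvalues
$$\lambda_1(A)\le\dots\le\lambda_n(A)$$
and a corresponding orthonormal basis of eigenvectors $u_1(A),\dots,u_n(A)$. Denote the coordinates of $u_i$ by $u_{i,p}$. When $\lambda_i$ is simple, the projection $P_i:=u_iu_i^*$ and its coefficients
$$P_{i,p,q}=u_{i,p}\overline{u_{i,q}}$$
do not depend on the choice of basis. When there are multiple eigenvalues, any measurable choice of basis is allowed. We study these quantities for the following random matrices.

\begin{definition}[Wigner matrices]
A \emph{Wigner matrix} is a random Hermitian matrix $M_n=(\xi_{pq})_{1\le p,q\le n}$ whose entries $\xi_{pq}$, $p\le q$, are independent and centered, with $\E|\xi_{pq}|^2=1$ for $p<q$ and $\E\xi_{pp}^2=\sigma^2$ for a fixed $\sigma>0$. It obeys \emph{Condition {\condone} with constant $C_0$} if $\E|\xi_{pq}|^{C_0}\le C$ for all $p,q$, where $C$ does not depend on $n$.

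Two Wigner matrices \emph{match to order $r$} off (respectively on) the diagonal if, at each off-diagonal (respectively diagonal) position, the real and imaginary parts of their entries have the same mixed moments of total degree at most $r$.
\end{definition}

The entries may be discrete and need not have a common law. Nothing is assumed about the covariance of their real and imaginary parts.

{\it Notations.} Throughout, $n$ is large. Both $X\ll Y$ and $X=O(Y)$ mean that $|X|$ is at most a constant multiple of $Y$. The constant may depend on fixed parameters such as $C$, but not on $n$ or on any index. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $e_1,\dots,e_n$ for the standard basis, and $\sqrt{-1}$ for the imaginary unit.

\subsection{Main results}

Our purpose is to give a simple proof of the following theorem of Tao and Vu.

\begin{theorem}[Four moment theorem for eigenvectors]\label{main}
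There exist absolute constants $C_0,c>0$ with the following property. Suppose that the Wigner matrices $M_n,M_n'$ obey Condition {\condone} with constant $C_0$, and match to order $4$ off the diagonal and to order $2$ on it. Let $k\le n^c$, take arbitrary indices $1\le i_a,p_a,q_a\le n$ for $1\le a\le k$, and put
$$\Phi(A):=\big((\lambda_{i_a}(A))_{1\le a\le k},\ (nP_{i_a,p_a,q_a}(A))_{1\le a\le k}\big).$$
If $G:\R^k\times\C^k\to\R$ is smooth and $|\nabla^jG|\le n^c$ for $0\le j\le5$, then
$$|\E G(\Phi(\sqrt nM_n))-\E G(\Phi(\sqrt nM_n'))|\le n^{-c}$$
once $n$ is large enough in terms of $C$.
\end{theorem}

This gives \cite[Theorem 8]{TVvec} for every $c_0\le c$, with $\delta=c$ in the notation used there. For completeness we also derive its principal consequence, \cite[Theorem 7]{TVvec}.

\begin{theorem}[Gaussian coefficients]\label{gauss}
There exist absolute constants $C_0,\delta>0$ with the following property. Let the Wigner matrix $M_n$ obey Condition {\condone} with constant $C_0$ and match the Gaussian orthogonal (respectively unitary) ensemble to order $4$ off the diagonal and to order $2$ on it. Choose each $u_i$ so that its first nonzero coordinate is positive. Let $k=O(n^\delta)$, $i_1<\dots<i_k$ and $p_1<\dots<p_k$. Let $\zeta_{ab}$, $1\le a,b\le k$, be independent standard real (respectively complex) Gaussians, replaced by their absolute values when $p_b=1$. Then
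$$\E F\big((\sqrt n\,u_{i_a,p_b})_{a,b}\big)-\E F\big((\zeta_{ab})_{a,b}\big)=o(1),$$
uniformly in the indices and in smooth $F$ with $F=O(1)$ and $\nabla^jF=O(n^\delta)$ for $1\le j\le5$. For bounded $k$, the two arrays can be coupled so that their difference tends to zero in probability. If the eigenvectors are instead given independent uniform signs (respectively phases), the same holds without the absolute values.
\end{theorem}

There are two earlier approaches to Theorem \ref{main}. The proof in \cite{TVvec} differentiates the eigenvalues and projections themselves, using the perturbation estimates and good configurations of \cite{TVuniv}. It depends on the gap theorem of \cite{TVuniv,TVedge,TVcov}, which is proved by following a small gap through a sequence of minors.

Knowles and Yin \cite{KY} instead use the Green function comparison method of \cite{EYY}. They treat bounded $k$, in the bulk or very near the edge, and assume level repulsion. Their smoothing was developed into regularized eigenvalues by Landon, Lopatto and Marcinek \cite{LLM}, and into regularized eigenvectors throughout the spectrum by Benigni and Lopatto \cite{BL}. These constructions use the local semicircle law, rigidity and the Helffer--Sj\"ostrand formula. For eigenvectors they also need a separate gap estimate. Such estimates have been obtained from Dyson Brownian motion (see \cite{BL}) and, for identically distributed subgaussian entries, from inverse Littlewood--Offord theory \cite{NTV}. The comparison of \cite{KY} is also a step in the dynamical proofs of eigenvector universality without moment matching \cite{BY,BL2}.

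Our proof is closest to \cite{KY,LLM,BL}. From these papers we take the idea of smoothing below the mean spacing with the Poisson kernel, and of locating an index through a smoothed counting function. We simplify in two ways. First, we define the smoothed eigenvalue implicitly. This removes the need for rigidity, treats all indices alike, and produces the smoothed projection as a gradient. Second, we use the same object to prove the gap estimate directly, by integrating by parts against a nearly monotone vector field. After these changes the only a priori information required is an upper bound on the diagonal of the resolvent, which we prove from scratch.

The remaining tools are known. Entry by entry replacement is Lindeberg's method, as used in \cite{Ch,TVuniv}. Approximate integration by parts goes back to Stein and, for Wigner matrices, to \cite{KKP}. Bourgade and Huang \cite{BH} use it at the microscopic scale to identify the limiting point process at a fixed energy, and this suggested its use here, where we need a polynomial bound at a fixed index. Our gap estimate is much weaker than that of \cite{NTV} when both apply. We do not consider the variance profiles allowed in \cite{KY,LLM,BL}.

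\section{Proof of Theorem \ref{gauss}}

Here we assume Theorem \ref{main} and follow the deduction in \cite[Section 2]{TVvec}. Nothing in this section is used later.

Fix a smooth $\chi:\R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. For $t\in\R^k$ and $z\in\C^{k^2}$, set
\begin{align*}
\kappa(t,z)&:=\prod_a\chi(n^{4\delta}t_a)\prod_{a,b}\big(1-\chi(n^{-\delta}|z_{ab}|^2)\big),\\
\tilde F(t,z)&:=\kappa(t,z)F\big((z_{ab}/\sqrt{t_a})_{a,b}\big),
\end{align*}
with $\tilde F=0$ where $\kappa=0$. Both functions are bounded, and their first five derivatives are $O(n^{O(\delta)})$. Evaluate them at $t_a=nP_{i_a,1,1}$ and $z_{ab}=nP_{i_a,p_b,1}$, so that $z_{ab}/\sqrt{t_a}=\sqrt n\,u_{i_a,p_b}$ whenever $t_a>0$. If $\delta$ is small, Theorem \ref{main} shows that $\E\kappa$ and $\E\tilde F$ change by $o(1)$ when $M_n$ is replaced by the Gaussian ensemble.

By invariance, the $k$ eigenvectors of that ensemble are distributed, up to phases, as the columns of $g(g^*g)^{-1/2}$, where $g$ is an $n\times k$ matrix of independent standard Gaussians. We have $\E\|n^{-1}g^*g-I\|_F^2\ll k^2/n$. So with probability $1-o(1)$, all entries of $g$ are $O(\log n)$ and all entries of $\sqrt n\,g(g^*g)^{-1/2}-g$ are $O(n^{-1/4})$. At the cost of another $o(1)$, we may therefore take $t_a=|g_{1a}|^2$ and $z_{ab}=g_{p_ba}\overline{g_{1a}}$.

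For this last choice, $(z_{ab}/\sqrt{t_a})$ has the law of $(\zeta_{ab})$, and a union bound gives $\E(1-\kappa)=O(kn^{-2\delta})+o(1)=o(1)$. Hence $\E(1-\kappa)=o(1)$ for $M_n$ as well. Since $F$ is bounded, the cutoff can be removed on both sides, and the first claim follows. For bounded $k$ it gives convergence in distribution, and Skorokhod's representation theorem provides the coupling. For random signs or phases, apply the first claim to the average of $F$ over them. \qed

\section{Proof of four moment theorem}

\subsection{Heuristic discussion}

The matrix $A=\sqrt nM_n$ has entries of size $\sqrt n$ and bulk spacing of order one. Suppose that a function of $A$ has $m$-th derivatives of size about $n^{-m}$ in each entry. Exchanging an entry for one with the same four moments then changes its expectation by about $n^{-5/2}$, so all $n^2$ entries can be exchanged. We shall construct functions of this kind that approximate $\lambda_i$ and $nP_{i,p,q}$ whenever $\lambda_i$ is not too close to its neighbors.

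To see why small gaps are rare, let $\Pi(A):=\sum_{l>i}P_l(A)$, and regard $\Pi$ as a vector field on the Hermitian matrices. Its divergence is
$$\sum_{j\le i<l}\frac{2}{\lambda_l-\lambda_j}.$$
Every term is positive, and one of them is $2/(\lambda_{i+1}-\lambda_i)$. Integration by parts computes the mean of a divergence. In the bulk the answer is of order $n$, because of distant pairs of eigenvalues. But $\Pi$ is a step function of $A$, and we can subtract the same step smoothed at scale one. This cancels the distant pairs and keeps the singularity at small gaps. We also smooth the original step at a much finer scale $\eta$, which makes the integration by parts approximately valid for non-Gaussian entries.

\subsection{Formal proof}

Let $0<\eps<1$ be an absolute constant, to be fixed in \eqref{choice}, and set
$$L:=n^\eps,\qquad \eta:=L^{-10}.$$

A \emph{position} is a pair $\alpha=(p,q)$ with $p\le q$. Let $A_\alpha$ be the matrix that agrees with $A$ at $(p,q)$ and $(q,p)$ and is zero elsewhere. Hermitian matrices of this form are called \emph{elementary}. For $0\le t\le 1$, let $A^{\alpha,t}:=A-(1-t)A_\alpha$. We write $\partial_V\phi(A)$ for the derivative of a function $\phi$ at $A$ in the Hermitian direction $V$.

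\begin{definition}[Regular matrices]
A Hermitian matrix $A$ is \emph{regular} if
$$\sum_{j=1}^n\frac{n|u_{j,p}|^2}{1+|\lambda_j-x|}\le L\qquad\text{for all }x\in\R\text{ and }1\le p\le n.$$
Set $K=K(A):=L$ if $A$ is regular, and $K:=n$ otherwise.
\end{definition}

For every Hermitian $A$ and all $x,p,q$, we then have
\begin{equation}\label{K}
\sum_j\frac{n|P_{j,p,q}|}{1+|\lambda_j-x|}\le K,\qquad \sum_j\frac1{1+|\lambda_j-x|}\le K.
\end{equation}
The first bound follows from Cauchy--Schwarz, and the second by averaging the first over $p=q$.

\begin{proposition}[Regularity]\label{regular}
Fix $D\ge1$. Let $A=\sqrt nM_n$, where the Wigner matrix $M_n$ obeys Condition {\condone} with $C_0$ large enough in terms of $\eps$ and $D$. Then $\E\|A\|^2\ll n^2L^2$, and
$$\P(A^{\alpha,t}\text{ is not regular})\ll n^{-D}$$
uniformly in $\alpha$ and $t\in[0,1]$.
\end{proposition}

Next we introduce the smoothed eigenvalue. Let $\theta(x):=\frac12+\frac1\pi\arctan(x/\eta)$. For $1\le i\le n$, define $\mu=\mu_i(A)$ by
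\begin{equation}\label{mu}
\sum_{j=1}^n\theta(\mu-\lambda_j)=i-\frac12.
\end{equation}
The left side is $\tr\theta(\mu-A)$. It is smooth in $(\mu,A)$ and increases from $0$ to $n$ with positive derivative in $\mu$. Thus $\mu$ is a well-defined smooth function on the whole space of Hermitian matrices. Put
$$x_j:=\lambda_j-\mu,\qquad s:=\sum_j\frac{\eta}{x_j^2+\eta^2},\qquad w_j:=\frac1s\cdot\frac{\eta}{x_j^2+\eta^2},$$
and define the smoothed projection $\rho=\rho_i(A):=\sum_jw_jP_j$. Differentiating \eqref{mu} gives
\begin{equation}\label{grad}
\partial_V\mu=\tr(\rho V).
\end{equation}
We shall also use the resolvents $R_y:=(A-\mu-\sqrt{-1}\,y)^{-1}$ for $\eta\le|y|\le1$.

\begin{proposition}[Smoothing]\label{smooth}
There is an absolute constant $B\ge1$, independent of $\eps$, such that the following hold for every Hermitian $A$ and all $i,p,q$.
\begin{enumerate}
\item[(i)] $|\mu-\lambda_i|\le K\eta$.
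\item[(ii)] If $A$ is regular and $|\lambda_j-\lambda_i|\ge L^{-7}$ for all $j\ne i$, then
$$n\rho_{pq}=nP_{i,p,q}+O(L^{-2}).$$
\item[(iii)] Let $\phi$ be any of the functions $\mu$, $n\rho_{pq}$, $n(R_y)_{pq}$. If $1\le m\le5$ and $V_1,\dots,V_m$ are elementary, then
$$|\partial_{V_1}\cdots\partial_{V_m}\phi(A)|\ll K^B n^{-m}\|V_1\|\cdots\|V_m\|.$$
\end{enumerate}
\end{proposition}

We now fix
\begin{equation}\label{choice}
\eps:=\frac1{20B},\qquad c:=\frac\eps2,\qquad D:=10B,
\end{equation}
so that $\sqrt n=L^{10B}$, and take $C_0\ge10$ as in Proposition \ref{regular}. All of these constants are absolute. Since $K$ is either $L$ or $n$, that proposition gives
\begin{equation}\label{moments}
\E K(A^{\alpha,t})^{d}\ll L^d\qquad(0\le d\le10B).
\end{equation}

\begin{proposition}[Gap estimate]\label{gap}
With these constants, let $A=\sqrt nM_n$ for a Wigner matrix obeying Condition {\condone} with constant $C_0$. Then for all $1\le i<n$,
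$$\P\big(\lambda_{i+1}(A)-\lambda_i(A)\le L^{-7}\big)\ll L^{-2}.$$
\end{proposition}

The three propositions are proved, in order, in the next three sections.

\begin{proof}[Proof of Theorem \ref{main}]
Define
$$F(A):=G\big((\mu_{i_a}(A))_{1\le a\le k},\ (n\rho_{i_a}(A)_{p_aq_a})_{1\le a\le k}\big).$$
Let $A$ be $\sqrt nM_n$ or $\sqrt nM_n'$. By Propositions \ref{regular} and \ref{gap}, the hypothesis of Proposition \ref{smooth}(ii) holds for all of $i_1,\dots,i_k$ outside an event of probability $O(kL^{-2})$. When it holds, each argument of $G$ above is within $O(L^{-2})$ of the corresponding coordinate of $\Phi(A)$. The bounds on $G$ and $\nabla G$ give
\begin{equation}\label{approx}
\E|F(A)-G(\Phi(A))|\ll n^ckL^{-2}\le L^{-1}.
\end{equation}

By the chain rule and Proposition \ref{smooth}(iii), for elementary $V$, $1\le m\le5$ and any Hermitian $A$,
$$|\partial_V^mF(A)|\ll n^ck^5K^{5B}(\|V\|/n)^m\le L^3K^{5B}(\|V\|/n)^m.$$
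Pass from $M_n$ to an independent copy of $M_n'$ by changing one position at a time. Each intermediate matrix is a Wigner matrix obeying the same Condition {\condone}. Let $A$ be the rescaled matrix just before or just after the change at $\alpha$. Put $r=4$ if $\alpha$ is off the diagonal and $r=2$ otherwise. Taylor's formula reads
$$F(A)=\sum_{m=0}^r\frac{\partial_{A_\alpha}^mF(A^{\alpha,0})}{m!}+\int_0^1\frac{(1-t)^r}{r!}\,\partial_{A_\alpha}^{r+1}F(A^{\alpha,t})\,dt.$$
The sum has the same expectation before and after the change, because $A_\alpha$ is independent of $A^{\alpha,0}$ and the moments match. By Cauchy--Schwarz and \eqref{moments}, the integral has expectation $O(L^{5B+3}n^{-(r+1)/2})$. Summing over positions,
$$|\E F(\sqrt nM_n)-\E F(\sqrt nM_n')|\ll L^{5B+3}\big(n^2n^{-5/2}+n\,n^{-3/2}\big)\ll L^{-2}.$$
Together with \eqref{approx}, this bounds the difference in the theorem by $O(L^{-1})=O(n^{-2c})$, which is at most $n^{-c}$ for large $n$.
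\end{proof}

\section{Proof of Proposition \ref{regular}}

Bounds of this type are well-known consequences of local semicircle laws \cite{ESY,GNTT}. We use the usual Schur complement argument, with a descent in the imaginary part by constant factors as in \cite{CMS}. Since only an upper bound is wanted, there is no need to solve the self-consistent equation or to study its stability. We quote one inequality.

\begin{lemma}[{\cite[Lemma B.26]{BS}}]\label{quad}
Fix $\nu\ge2$. Let $v$ be a random vector with independent centered complex coordinates, with $\E|v_q|^2=1$ and $\E|v_q|^{2\nu}=O(1)$. Then for every deterministic square matrix $Q$ of the same dimension,
$$\E|v^*Qv-\tr Q|^\nu\ll\|Q\|_F^\nu.$$
\end{lemma}

Put $H:=A^{\alpha,t}/n$ and $T:=L^{1/10}$. Fix an even integer $\nu$ with $T^\nu\ge n^{D+3}$, and assume $C_0\ge2\nu$. In the expansion of $\E\tr H^\nu$ over closed walks, a walk contributes only if it uses each of its edges at least twice. Such a walk has at most $\nu/2+1$ vertices. Hence $\E\|H\|^\nu\le\E\tr H^\nu\ll n$. This gives $\E\|H\|^2\ll T^2$, which proves the first claim. It also shows that $\|H\|\le T$ with probability $1-O(n^{-D})$.

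For $z=x+\sqrt{-1}\,y$ with $T^8/n\le y\le1$, write $S:=(H-z)^{-1}$ and $\tau:=\frac1n\tr S$. The spectral theorem gives
\begin{equation}\label{ward}
|(S^2)_{pp}|\le\frac{\Im S_{pp}}y\le\frac{|S_{pp}|}y.
\end{equation}
Let $S'$ be the resolvent at $z$ of $H$ with row and column $p$ removed, and let $h$ be column $p$ of $H$ without its diagonal entry. The Schur complement formulae are
$$\frac1{S_{pp}}=H_{pp}-z-h^*S'h,\qquad \tr S-\tr S'=\frac{(S^2)_{pp}}{S_{pp}}.$$
By \eqref{ward} we have $|\tr S-\tr S'|\le1/y$, and so
$$\|S'\|_F^2=\frac{\Im\tr S'}y\le\frac{n(1+|\tau|)}y.$$

We can write $h=n^{-1/2}Jv$, where $v$ is independent of $S'$ and as in Lemma \ref{quad}, and $J$ is the identity with at most one diagonal entry changed to $t$. Note that $|\tr JS'J-\tr S'|\le1/y$ and $\|JS'J\|_F\le\|S'\|_F$. Apply Lemma \ref{quad} to $JS'J$, conditionally on $S'$. By Markov's inequality, with probability $1-O(T^{-\nu})$ we have $|H_{pp}|\le Tn^{-1/2}$ and
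$$|h^*S'h-\tau|\le\frac Tn\|S'\|_F+\frac2{ny}.$$
Since $ny\ge T^8$, it follows that
\begin{equation}\label{self}
\frac1{S_{pp}}=-z-\tau+O\big(T^{-3}\sqrt{1+|\tau|}\big).
\end{equation}
Consider the grid on which $x\in\frac1n\Z\cap[-T,T]$ and $y$ is a power of $2$ in $[T^8/n,1]$. There are $O(n^3)$ pairs $(z,p)$. So with probability $1-O(n^{-D})$, \eqref{self} holds for all of them and $\|H\|\le T$. We work on this event.

We claim that $\max_p|S_{pp}|\le2T$ on the grid. This is clear for $y=1$. Suppose that it holds at $x+2\sqrt{-1}\,y$. By \eqref{ward} we have $|\frac{d}{dy}\log|S_{pp}||\le1/y$, so $\max_p|S_{pp}|\le4T$ at $z=x+\sqrt{-1}\,y$. The error in \eqref{self} is then $O(T^{-5/2})$, and
$$S_{pp}-S_{qq}=S_{pp}S_{qq}\Big(\frac1{S_{qq}}-\frac1{S_{pp}}\Big)=O(T^{-1/2}).$$
Averaging over $q$ gives $|S_{pp}|\le|\tau|+1$. If $|S_{pp}|\ge1$, then \eqref{self} also gives $|\tau|\le|z|+2$. In either case $|S_{pp}|\le|z|+3\le2T$, which completes the induction.

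At the smallest $y$ of the grid, the claim yields
$$\sum_{j:\,|\lambda_j(H)-x|\le y}n|u_{j,p}(H)|^2\le2ny\Im S_{pp}\le8T^9.$$
As $\|H\|\le T$, the eigenvalues of $A^{\alpha,t}=nH$ in any unit interval therefore carry total weight $\sum n|u_{j,p}|^2\le8T^9$. In the sum defining regularity, the eigenvalues within distance $n$ of the given point contribute $O(T^9\log n)$. The others contribute at most $\sum_j|u_{j,p}|^2=1$. The total is less than $T^{10}=L$. \qed

\section{Proof of Proposition \ref{smooth}}

(i) Put $r:=K\eta$. We have
$$\sum_j\frac1{r+|\lambda_j-\lambda_i|}\le\frac Kr=\frac1\eta.$$
This is trivial if $K=n$. If $K=L$, then $r\le1$ and it follows from \eqref{K}. Since $\theta(-x)=1-\theta(x)\le\eta/(\pi x)$ for $x>0$, we obtain
$$\sum_j\theta(\lambda_i-r-\lambda_j)\le i-1+\frac1\pi,\qquad \sum_j\theta(\lambda_i+r-\lambda_j)\ge i-\frac1\pi.$$
Comparison with \eqref{mu} proves (i). Keeping only the term $j=i$ in $s$, we deduce that
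\begin{equation}\label{s}
1/s\le2K^2\eta.
\end{equation}

(ii) By (i), for $j\ne i$ we have $|x_j|\ge L^{-7}/2$, and so $x_j^{-2}\ll L^{14}/(1+|x_j|)$. From \eqref{K} and \eqref{s},
$$\sum_{j\ne i}w_j\le2L^2\eta^2\sum_{j\ne i}x_j^{-2}\ll L^{17}\eta^2=L^{-3}.$$
Now $\rho-P_i=\sum_{j\ne i}w_j(P_j-P_i)$, and \eqref{K} at $x=\lambda_j$ gives $n|P_{j,p,q}|\le L$ for every $j$. This proves (ii).

(iii) Call the following functions of $A$ \emph{basic}:
$$1/s,\qquad n(R_y^l)_{pq},\qquad\tr R_y^l\qquad(l\ge1,\ \eta\le|y|\le1,\ 1\le p,q\le n).$$
We have $|x_j-\sqrt{-1}\,y|^{-l}\le2\eta^{-l}/(1+|x_j|)$ and $\eta^{-1}\le K^{10}$. By \eqref{K} and \eqref{s}, the first basic function is at most $2K^2$ and the others are at most $2K^{10l+1}$ in modulus. The identities
$$s=\frac{\tr R_\eta-\tr R_{-\eta}}{2\sqrt{-1}},\qquad\rho=\frac{R_\eta-R_{-\eta}}{2\sqrt{-1}\,s}$$
show that $s$ and $n\rho_{pq}$ are polynomials in basic functions.

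By homogeneity, it is enough to consider directions $V=n(ve_ae_b^*+\bar ve_be_a^*)$ with $|v|\le1$. By \eqref{grad}, $\partial_V\mu=v\,n\rho_{ba}+\bar v\,n\rho_{ab}$ is again a polynomial in basic functions. For $R=R_y$ we have $\partial_VR=-R(V-\partial_V\mu)R$. Consequently
\begin{align*}
\partial_V\big(n(R^l)_{pq}\big)&=l(\partial_V\mu)\,n(R^{l+1})_{pq}-\sum_{d=1}^ln(R^dVR^{l+1-d})_{pq},\\
\partial_V\tr R^l&=l(\partial_V\mu)\tr R^{l+1}-l\big(v\,n(R^{l+1})_{ba}+\bar v\,n(R^{l+1})_{ab}\big),\\
\partial_V(1/s)&=-(1/s)^2\,\partial_Vs,
\end{align*}
where
$$n(R^dVR^{d'})_{pq}=v\cdot n(R^d)_{pa}\cdot n(R^{d'})_{bq}+\bar v\cdot n(R^d)_{pb}\cdot n(R^{d'})_{aq}.$$
Thus $\partial_V$ sends each basic function to a polynomial in basic functions. After at most five differentiations of $\phi$, we arrive at a polynomial whose degree, coefficients, number of terms and resolvent powers $l$ are all bounded by absolute constants. Its value is $O(K^B)$ for an absolute constant $B$. \qed

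\section{Proof of Proposition \ref{gap}}

Keep the notation $\mu=\mu_i(A)$, $x_j=\lambda_j-\mu$, and set
$$f(x):=\arctan\frac x\eta-\arctan x=\frac12\int_{\eta\le|y|\le1}\frac{dy}{x-\sqrt{-1}\,y}.$$
Our vector field is
\begin{equation}\label{X}
X(A):=f(A-\mu)=\frac12\int_{\eta\le|y|\le1}R_y\,dy.
\end{equation}
By integration in $y$, the functions $nX_{pq}$ obey the bounds of Proposition \ref{smooth}(iii). Let $W$ be a copy of $M_n$ independent of $A$, and let $\E_W$ denote expectation over $W$ alone. The divergence of $X$, with respect to the covariance of the entries, is
$$\Delta(A):=\E_W\tr\big(W\,\partial_WX(A)\big)=\sum_\alpha\E_W\tr\big(W_\alpha\,\partial_{W_\alpha}X(A)\big).$$
The second equality holds because the $W_\alpha$ are independent and centered. Let $\Omega$ be the set of regular matrices with $\lambda_{i+1}-\lambda_i\le L^{-7}$.

\begin{lemma}[Integration by parts]\label{upper}
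We have $\E\Delta(A)=O(L^2)$.
\end{lemma}

\begin{lemma}[A small gap forces large divergence]\label{lower}
For every Hermitian $A$,
$$\Delta(A)\ge\tfrac13L^4\,1_\Omega(A)-O(K^2).$$
\end{lemma}

Taking expectations in Lemma \ref{lower} and using Lemma \ref{upper} and \eqref{moments}, we get $\P(A\in\Omega)\ll L^{-2}$. Since $A$ is regular with probability $1-O(n^{-D})$, Proposition \ref{gap} follows. It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{upper}]
Fix a position $\alpha$. By Taylor's formula,
\begin{align*}
X(A)&=X(A^{\alpha,0})+\partial_{A_\alpha}X(A^{\alpha,0})+\int_0^1(1-t)\,\partial_{A_\alpha}^2X(A^{\alpha,t})\,dt,\\
\partial_{W_\alpha}X(A)&=\partial_{W_\alpha}X(A^{\alpha,0})+\int_0^1\partial_{A_\alpha}\partial_{W_\alpha}X(A^{\alpha,t})\,dt.
\end{align*}
Multiply the first line by $A_\alpha$ and the second by $nW_\alpha$, and take traces and expectations. The matrices $A_\alpha$ and $\sqrt nW_\alpha$ are centered, have the same law, and are independent of $A^{\alpha,0}$. So the term containing $X(A^{\alpha,0})$ vanishes, and the two terms containing a first derivative at $A^{\alpha,0}$ are equal. By Proposition \ref{smooth}(iii), both integrands contribute traces of size
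$$O\Big(K(A^{\alpha,t})^B\,n^{-3}\big(\|A_\alpha\|+\sqrt n\|W_\alpha\|\big)^3\Big).$$
This has expectation $O(L^Bn^{-3/2})$, by Cauchy--Schwarz and \eqref{moments}. Summing over $\alpha$ and dividing by $n$, we find
$$\E\Delta(A)=\frac1n\E\tr\big(AX(A)\big)+O(L^Bn^{-1/2}).$$
The error is $O(1)$ by \eqref{choice}. Since $f(x)\ll1/(1+|x|)$, \eqref{K} gives
$$|\tr(AX(A))|\le\|A\|\sum_j|f(x_j)|\ll\|A\|K.$$
Finally, $\E(\|A\|K)\ll nL^2$ by Cauchy--Schwarz, Proposition \ref{regular} and \eqref{moments}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lower}]
Write
$$\dot\mu:=\partial_W\mu=\sum_jw_j\,u_j^*Wu_j,\qquad Y_{jl}:=u_j^*(W-\dot\mu)u_l,$$
so that $\sum_jw_jY_{jj}=0$. Independence of the entries gives
$$\E_W|u_j^*Wu_l|^2\ll\sum_{p,q}|u_{j,p}|^2|u_{l,q}|^2=1.$$
The $w_j$ are positive and sum to $1$, so $\E_W\dot\mu^2$ and $\E_W|Y_{jl}|^2$ are also $O(1)$.

Let $f[x,x']:=(f(x)-f(x'))/(x-x')$, with $f[x,x]:=f'(x)$. Inserting $\partial_WR_y=-R_y(W-\dot\mu)R_y$ into \eqref{X}, we obtain
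$$u_j^*(\partial_WX)u_l=f[x_j,x_l]\,Y_{jl}.$$
Since $u_l^*Wu_j=\overline{Y_{jl}}+\dot\mu1_{j=l}$, it follows that
\begin{equation}\label{div}
\tr(W\partial_WX)=\sum_{j,l}f[x_j,x_l]\,|Y_{jl}|^2+\dot\mu\sum_jf'(x_j)Y_{jj}.
\end{equation}
Now $f'(x_j)=sw_j-(1+x_j^2)^{-1}$, and the large part $sw_j$ drops out of the last sum because $\sum_jw_jY_{jj}=0$. By \eqref{K}, the last term of \eqref{div} therefore has mean $O(K)$.

Next, for all real $x,x'$,
\begin{equation}\label{mono}
f[x,x']\ge-\frac2{(1+|x|)(1+|x'|)}.
\end{equation}
Indeed, $f(x)$ has the sign of $x$, so the left side is positive when $x$ and $x'$ have opposite signs. Otherwise, average the inequality $f'(t)\ge-2/(1+|t|)^2$ over $t$ between $x$ and $x'$. By \eqref{mono} and \eqref{K}, any collection of terms from the double sum in \eqref{div} has mean at least $-O(K^2)$. This proves the lemma for $A\notin\Omega$.

Suppose that $A\in\Omega$. By Proposition \ref{smooth}(i), both $x_i$ and $x_{i+1}$ lie in the interval $[-2L^{-7},2L^{-7}]$, on which
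$$f'\ge\frac{\eta}{5L^{-14}}-1\ge\frac{L^4}6.$$
It therefore suffices to show that
\begin{equation}\label{block}
\E_W\sum_{j,l\in\{i,i+1\}}|Y_{jl}|^2\ge2.
\end{equation}
Let $P:=P_i+P_{i+1}$. The sum in \eqref{block} equals $\|PWP-\dot\mu P\|_F^2$, which is at least
$$Q(W):=\min_{x\in\R}\|PWP-xP\|_F^2=\tr(PWPW)-\tfrac12(\tr PW)^2.$$
As $Q$ is a nonnegative quadratic form, $\E_WQ(W)=\sum_\alpha\E_WQ(W_\alpha)$, and we may discard the diagonal positions. If $\alpha=(p,q)$ with $p<q$ and $\xi=W_{pq}$, then
\begin{align*}
Q(W_\alpha)&=2|\xi|^2P_{pp}P_{qq}-|\xi|^2|P_{pq}|^2+\Re(\xi^2P_{qp}^2)\\
&\ge2|\xi|^2\big(P_{pp}P_{qq}-|P_{pq}|^2\big).
\end{align*}
Since $\E|\xi|^2=1$, summation gives
$$\E_WQ(W)\ge(\tr P)^2-\tr P^2=2.$$
This proves \eqref{block}, and completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
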